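# Soliton ratchets at finite temperature: selection rule, high-temperature law and current reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped sine-Gordon equation on a ring, with thermal noise and a periodic force of zero mean, without reduction to collective coordinates. At every positive temperature $\Theta$ the ratchet current is shown to exist, to be independent of the initial state, and to be analytic in the force. For two harmonics with coprime frequency ratio $p:q$ it vanishes identically when $p+q$ is even, and is nonzero for almost all parameters when $p+q$ is odd. In the latter case we find its exact high-temperature asymptotics, proportional to $\Theta^{-(p+q+2)}$, at arbitrary amplitude, frequency and damping. For $1:2$ mixing this law has the amplitude and phase dependence of the point-particle formula of Salerno and Zolotaryuk, but the opposite sign. We also justify the point-particle sign at low temperature for weak damping and slow, weak driving. In that regime, heating reverses the ratchet.

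---

A force of zero average can produce directed transport in a symmetric nonlinear medium if its waveform lacks the symmetry $E(t+T/2)=-E(t)$. For sine-Gordon kinks this was found by Salerno and Zolotaryuk [1] and by Flach *et al.* [2], and it was later observed in annular Josephson junctions [3]. In Ref. [1] the kink was treated as a point particle, which gave a drift proportional to $E_1^2E_2\sin(\theta-\theta_0)$ for a small force with frequencies $\omega$ and $2\omega$. Simulations showed that this description is incomplete and that the drift survives weak noise.

The theory has since been refined in two ways. Morales-Molina *et al.* added the kink width as a second collective coordinate [4]. Quintero, Cuesta and Alvarez-Nodarse deduced the functional form of the current from time-shift invariance [5]. The latter theory assumes that the current is a regular functional of the force, and it leaves undetermined coefficients that might all vanish.

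Less is known about noise. Sánchez *et al.* [6] found numerically that moderate noise increases the drift. Their measurements stopped when thermal kink-antikink pairs appeared. They argued that the drift must eventually tend to zero and called for analytical work. Ergodicity has been proved for the undriven hyperbolic equation with white noise [7], and mixing for time-dependent versions with finite-dimensional noise [8]. These results do not determine a current. Thermal harmonic mixing and its reversals have mostly been studied for single particles [9].

In this paper we treat the full stochastic field equation. We prove the regularity assumed in Ref. [5], show that the symmetry condition of Refs. [1,2] is also sufficient for almost every biharmonic force, and determine the decay anticipated in Ref. [6]. The decay law holds at every driving amplitude and implies a reversal of the current with temperature. To our knowledge these results are new.

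The paper is organized as follows. Section I defines the current and establishes its general properties. Section II derives the high-temperature law and the selection rule. Section III treats weak noise and the reversal. Section IV summarizes the results and their limitations.

## I. MODEL ANALYSIS

We consider

$$\Box u+g\sin u=-E(t)+\sqrt D\,\dot W,\qquad u(x+L,t)=u(x,t)+2\pi Q, \tag{1}$$

where $\Box=\partial_t^2+\alpha\partial_t-\partial_x^2$, $\alpha>0$, $Q$ is an integer, and $\dot W$ is space-time white noise on the ring $\mathbb T=\mathbb R/L\mathbb Z$. The temperature is $\Theta=D/2\alpha$. The model of Ref. [1] has $g=1$, but it is useful to keep $g$ free. The force is continuous and $T$-periodic, with zero mean. Our main example is

$$E(t)=E_1\cos p\omega t+E_2\cos(q\omega t+\theta), \tag{2}$$

with distinct coprime positive integers $p,q$. Ref. [1] treats $(p,q)=(1,m)$.

A bar denotes the mean over $0\le x\le L$, brackets the mean over a period, and $\mathbb E$ the expectation. We measure the current by the dc voltage

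$$U=\lim_{t\to\infty}\bar u(t)/t .$$

For $Q\ne0$ the mean kink velocity is $\langle v\rangle=-LU/2\pi Q$. This agrees with the definition in Ref. [1] and remains meaningful in the presence of thermal pairs.

Let $\varphi$ be the periodic solution of zero mean of $\ddot\varphi+\alpha\dot\varphi=-E$, and put

$$V=\dot\varphi,\qquad k=2\pi Q/L,\qquad u=kx+\varphi(t)+w .$$

The state $(w,w_t)$ lies in $\mathcal H=L^2(\mathbb T)\times H^{-1}(\mathbb T)$. We identify $w$ with $w+2\pi$ except when counting windings. The nonlinearity is Lipschitz, so mild solutions are global and unique and depend continuously on the data [10].

**Theorem 1.** *Let $D>0$.*

*(a) There is a number $U$ such that $\bar u(t)/t\to U$ almost surely, for every initial state.*

*(b) $U$ is real analytic in $(g,E)$ and continuous in $D$.*

*(c) $U$ is odd in $E$ and invariant under time shifts of $E$. In particular, $U=0$ if $E(t+T/2)=-E(t)$.*

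We obtain this by comparison with the free field $w^0$, which solves $\Box w^0=\sqrt D\,\dot W$. Write its state as $(\bar w,Y)$, with $Y=(w-\bar w,w_t)$. The deterministic flow $S(t)$ of $Y$ decays exponentially, both in $\mathcal H$ and in the energy norm $(\|w_x\|^2+\|w_t\|^2)^{1/2}$. In the stationary law $\mu$, the phase $\bar w$ is uniform modulo $2\pi$, and $Y$ is independent of it and has the Gaussian Gibbs law. In this section $\|\cdot\|_a$ is the norm of $L^a(\mu)$.

By Girsanov's theorem [10], the law of $w$ on $[0,t]$ is that of $w^0$ weighted by

$$Z=\exp\!\big(gI_t-\tfrac12g^2[I]_t\big),\qquad I_t=-D^{-1/2}\!\int_0^t\!\!\int_{\mathbb T}\sin(kx+\varphi+w^0)\,dW . \tag{3}$$

Since $[I]_t\le Lt/D$, for real $r$ and every initial state we have

$$\mathbb EZ^r\le\exp\big(|r(r-1)|g^2Lt/2D\big). \tag{4}$$

Let $\mathcal P_t$ and $\mathcal P_t^0$ be the transition operators of $w$ and $w^0$ from time zero. Let $A$ be the transpose of $\mathcal P_T$, which propagates densities relative to $\mu$ over one period.

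**Lemma 1.** *There is a probability density $f_*\in L^2(\mu)$ such that*

$$\Big\|A^jf-f_*\!\int f\,d\mu\Big\|_2\le Ce^{-cj}\|f\|_2 .$$

*For fixed $\alpha,L,T$ and $D_0>0$, the constants are uniform in $E$, in $D\ge D_0$ and in bounded $g$.*

*Proof.* We combine hypercontractivity with a Harris-type argument, in the spirit of Ref. [11]. The transition operator of the free $Y$ is the second quantization of a contraction of norm $\|S(t)\|$, taken in the energy norm. By Nelson's theorem [12] it is a contraction from $L^a$ to $L^b$ when $\|S(t)\|^2\le(a-1)/(b-1)$. On mean-zero $L^2$ functions its norm is $\|S(t)\|$.

Given $Y(0)$, $Y(t)$ and $\bar w(0)$, the free phase $\bar w(t)$ is Gaussian with variance at least $cDt$ for $t\ge1$. Its density modulo $2\pi$ is therefore uniform up to a factor $1+O(e^{-ct})$. It follows that

$$\Big\|\mathcal P^0_tf-\int f\,d\mu\Big\|_2\le Ce^{-ct}\|f\|_2, \tag{5}$$

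and that $\mathcal P_{t_0}^0$ is bounded from $L^{4/3}$ to $L^{8/3}$ for a fixed large $t_0=j_0T$.

Hölder's inequality and (4) give $|\mathcal P_{t_0}f|\le C(\mathcal P^0_{t_0}|f|^{3/2})^{2/3}$. Thus $\mathcal P_{t_0}$ maps $L^2$ to $L^4$, and $\mathcal A=A^{j_0}$ maps $L^{4/3}$ to $L^2$. Using $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$ and $\|\mathcal Af\|_1\le\|f\|_1$, and iterating, we find a constant $B$ with

$$\|\mathcal A^jf\|_2\le\tfrac12\|f\|_2+B\|f\|_1,\qquad j\ge1. \tag{6}$$

Let $f$ be a probability density with $\|f\|_2\le8B$, and let $\mu(\mathcal S)\ge1/4$. By (5), for a fixed large $j$ the free field started from $f\mu$ lies in $\mathcal S$ at time $jt_0$ with probability at least $1/8$. By the Cauchy–Schwarz inequality and (4) with $r=-1$, we get $\int_{\mathcal S}\mathcal A^jf\,d\mu\ge\delta$ for a fixed $\delta\in(0,1)$. Hence $\mathcal A^jf\ge\delta$ outside a set of measure less than $1/4$.

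Now let $h$ be real with mean zero.

- If $\|h\|_2\le4B\|h\|_1$, apply the preceding bound to the normalized positive and negative parts of $h$. This gives $\|\mathcal A^jh\|_1\le(1-\delta/2)\|h\|_1$.
- Otherwise, (6) gives $\|\mathcal A^jh\|_2\le\frac34\|h\|_2$.

In both cases $\mathcal A^j$ contracts the norm $\|h\|_1+(\delta/4B)\|h\|_2$ by the factor $1-\delta/8$. Since $A$ is bounded on $L^2$, the lemma follows. ∎

*Proof of Theorem 1.* By the lemma, $f_*\mu$ defines an ergodic, time-periodic state. Average (1) over the ring and integrate in time. The mean $\bar u_t$ is a bounded function plus an Ornstein–Uhlenbeck process, so it is $o(t)$. The ergodic theorem then gives (a) for almost every initial state, with

$$\alpha U=-g\,\big\langle\mathbb E\,\overline{\sin u}\big\rangle . \tag{7}$$

To reach every initial state we use an asymptotic coupling, as in Ref. [7]. Let $u$ be a solution for which (a) holds, and let $\Box\rho+\rho=0$ with arbitrary data in $\mathcal H$. Then $\rho$ decays exponentially, and $u+\rho$ solves (1) with the extra force

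$$-\rho+g\sin(u+\rho)-g\sin u .$$

The norm of this force in $L^2(\mathbb T\times\mathbb R_+)$ has a deterministic bound. Girsanov's theorem removes it by an equivalent change of measure on the whole time axis. This proves (a).

Time-shift invariance follows from (a). The map $u(x,t)\mapsto-u(-x,t)$ preserves $Q$ and the law of the noise, and reverses $E$ and $U$. This proves (c).

For (b), take $\tau\in T\mathbb N$. Start the field from $\mu$ at time $-\tau$, with force $E(\cdot+\vartheta)$. Let $F_\tau$ be the average of $\mathbb E\,\overline{\sin u(\cdot,0)}$ over $0\le\vartheta\le T$. Lemma 1 and (7) give

$$\alpha U=-gF_\tau+O(e^{-c\tau}),\qquad\text{uniformly for }D\ge D_0. \tag{8}$$

The weight (3) is entire in complex $(g,E)$, with locally bounded second moments, uniformly in the initial state. Hence $A$ is an entire family of bounded operators on $L^2(\mu)$, and it preserves integrals. At real parameters some power of $A$ is a strict contraction on mean-zero functions, and this persists in a complex neighborhood. There $F_\tau$ converges uniformly, which proves analyticity.

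Finally, Duhamel's formula from $t=-\infty$ shows that in the periodic state

$$Y(0)=Y_b+\sqrt D\,Y_G . \tag{9}$$

Here $Y_G$ is Gaussian with a law independent of $D$, and $Y_b$ has energy norm at most a constant $R(\alpha,L,g)$. The states with energy norm at most $R$ form a compact set $\mathcal B$ in $\mathcal H$ modulo $2\pi$.

Thus the periodic states are tight when $D$ varies in a bounded set. As $D\to D_1>0$, each weak limit is invariant for the period map at $D_1$. By (a), relation (7) holds for every such invariant measure. This proves continuity in $D$. ∎

For $m=3$, Ref. [1] reports a deterministic drift whose direction depends on the initial phase. By Theorem 1, noise of any positive strength removes this drift in the long run.

## II. HIGH-TEMPERATURE BEHAVIOR

Let $G(x,s)$ be the retarded Green function of $\Box$ on the ring. It is the $L$-periodization of

$$\tfrac12e^{-\alpha s/2}I_0\big(\tfrac\alpha2\sqrt{s^2-x^2}\big)\mathbf 1_{|x|<s},$$

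where $I_0$ is the modified Bessel function. In particular, $0\le G\le C(1+s)$.

For each oscillator mode of $w^0$, the derivative of the autocorrelation is $-\Theta$ times the impulse response. Summing the modes, including the diffusing mean, gives for $|x|\le L/2$ and $s\ge0$

$$\tfrac12\operatorname{Var}[w^0(x,s)-w^0(0,0)]=\Theta\,\Gamma(x,s),\qquad \Gamma=\frac{|x|(L-|x|)}{2L}+\int_0^sG(x,s')\,ds'. \tag{10}$$

Define

$$U_2=-\frac1{2\alpha}\int_0^\infty\!ds\int_{\mathbb T}dx\;G\,e^{-\Theta\Gamma}\cos kx\;\big\langle\sin[\varphi(t)-\varphi(t-s)]\big\rangle . \tag{11}$$

Second-order expressions of this type are familiar for small junctions [13]. The work below lies in bounding all the higher orders.

Suppose that an odd number of the frequencies of $E$, taken with both signs and with repetitions, can sum to zero. Let $n\ge3$ be the least such number.

**Theorem 2.** *Fix $\alpha,L,Q,g$ and $E$. As $\Theta\to\infty$,*

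$$U=g^2U_2+O\big(\Theta^{-n-4}\log^C\Theta\big) \tag{12}$$

*for some constant $C$, and*

$$U=(-1)^{(n+1)/2}\,\frac{(n+1)g^2}{2\alpha}\Big(\frac2\Theta\Big)^{n+2}\langle V^n\rangle+O(\Theta^{-n-3}). \tag{13}$$

The proof rests on two variance estimates. Let $\tau\ge1$, take points $z_j=(x_j,t_j)$ in $\Lambda=\mathbb T\times[-\tau,0]$, and take signs $\sigma_j=\pm1$ with $\sum_{j=1}^N\sigma_j=0$. Put

$$\ell(\psi)=\sum_j\sigma_j\psi(z_j),\qquad \kappa=D^{-1}\operatorname{Var}\ell(w^0),$$

$$d_i^\pm=\min_{j\ne i}\operatorname{dist}_{\mathbb T}(x_i\pm t_i,\;x_j\pm t_j).$$

For the stationary free field, $\kappa$ does not depend on $D$.

**Lemma 2.** *With constants independent of $\tau$, of the points and of $\vartheta$,*

$$\kappa\ge c\,d_i^\pm\quad\text{for every }i, \tag{14}$$

$$|\ell(\varphi(\cdot+\vartheta))|\le C\tau^2\kappa . \tag{15}$$

Estimate (14) is a form of the sectorial local nondeterminism of stochastic waves [14]. Estimate (15) is linear in the variance, rather than in its square root. This is what allows us to treat every $n$.

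*Proof.* All norms are taken on $\Lambda'=\mathbb T\times[-\tau-1,0]$. Let $h(z)=\sum_j\sigma_jG(z_j-z)$. The noise in $\Lambda'$ contributes the independent term $\sqrt D\iint h\,dW$ to $\ell(w^0)$, so $\kappa\ge\|h\|_{L^2}^2$. If $\psi$ has zero Cauchy data at $t=-\tau-1$, then $\ell(\psi)=\iint h\,\Box\psi$. Therefore

$$\ell(\psi)^2\le\kappa\,\|\Box\psi\|_{L^2}^2 . \tag{16}$$

For (14), let $d=d_i^\pm>0$, and let $\chi$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. Take the periodization of

$$\psi=\chi(t-t_i)\,\chi\!\Big(\frac{(x\pm t)-(x_i\pm t_i)}d\Big).$$

Then $\ell(\psi)=\sigma_i$. The terms of order $d^{-2}$ cancel in $\Box\psi$, so $|\Box\psi|\le C/d$ on a set of area at most $4d$. Thus $\|\Box\psi\|_{L^2}^2\le C/d$, and (16) gives (14).

For (15), let $G_0$ be the Green function of the undamped wave operator on the ring, and put $h_0(z)=\sum_j\sigma_jG_0(z_j-z)$. This function takes values in $\frac12\mathbb Z$, so

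$$\|h_0\|_{L^1}\le2\|h_0\|_{L^2}^2 .$$

Solve $\psi_{tt}-\psi_{xx}=h_0$ with zero data. Then $\ell(\psi)=\|h_0\|_{L^2}^2$, and the energy inequality gives $\|\psi_t\|_{L^2}\le(\tau+1)\|h_0\|_{L^2}$. Since $\Box\psi=h_0+\alpha\psi_t$, inequality (16) yields

$$\|h_0\|_{L^2}^2\le[1+\alpha(\tau+1)]^2\kappa .$$

Let $\zeta(t)$ be a smooth cutoff that vanishes near $-\tau-1$ and equals one for $t\ge-\tau$. Then

$$\ell(\varphi(\cdot+\vartheta))=\iint h_0\,\partial_t^2[\zeta(t)\varphi(t+\vartheta)],$$

which is at most $C\|h_0\|_{L^1}$ in modulus. This proves (15). ∎

*Proof of Theorem 2.* Choose $\tau$ of order $\log D$, large enough that the error in (8) is $O(D^{-n-4})$. For complex $g$, Eq. (3) gives

$$|F_\tau(g)|\le\mathbb E|Z|\le\exp[(\operatorname{Im}g)^2L\tau/2D].$$

Thus $F_\tau$ is bounded by $e^{L/2}$ on the disc $|g|\le(D/\tau)^{1/2}$. By Cauchy's estimate, at fixed $g$ the Taylor terms of degree at least $2n+8$ sum to $O((\tau/D)^{n+4})$. Only a fixed number of coefficients remain.

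We compute them by differentiating Duhamel's equation $u=u^0-g\,G*\sin u$ at $g=0$, where $u^0=kx+\varphi(t+\vartheta)+w^0$. For fixed $\tau$ the derivatives have deterministic bounds, so they commute with the expectation. The coefficient of $g^{N-1}$ in $\sin u(z_1)$ is a finite linear combination, with weights depending only on $N$, of integrals

$$\int_{\Lambda^{N-1}}\prod_{j=2}^NG(z_{\pi(j)}-z_j)\;\sin\Big[\sum_{j=1}^N\sigma_ju^0(z_j)\Big]\,dz_2\cdots dz_N,\qquad \pi(j)<j . \tag{17}$$

Only sines occur because the coefficient is odd in $u^0$.

Since the mean phase is uniform, the expectation vanishes unless $\sum\sigma_j=0$. In particular, $N$ is even. Averaging over $x_1$ and $\vartheta$, and symmetrizing under the simultaneous reflection of all $x_j$, replaces the sine in (17) by

$$e^{-D\kappa/2}\cos\Big(k\sum_j\sigma_jx_j\Big)\,\big\langle\sin\ell(\varphi(\cdot+\vartheta))\big\rangle_\vartheta . \tag{18}$$

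The function $\vartheta\mapsto\ell(\varphi(\cdot+\vartheta))$ contains only frequencies of $E$. Its odd moments of order below $n$ therefore vanish. By (15), the last factor in (18) is at most $(C\tau^2\kappa)^n$. Using $\kappa^ne^{-D\kappa/4}\le CD^{-n}$ and (14), we bound (18) by

$$C\tau^{2n}D^{-n}\exp\Big[-cD\sum_i(d_i^++d_i^-)\Big]. \tag{19}$$

Pass to the coordinates $x_j\pm t_j$ modulo $L$. This map has constant Jacobian and multiplicity $O(\tau)$ for each point. The integral of (19) then factors into two integrals over $\mathbb T^{N-1}$.

In either factor, join each point to a nearest neighbor. The resulting graph has no isolated vertex, so it contains a forest with at least $N/2$ edges, of total length at most $\sum_id_i^\pm$. Summing over forests and integrating from the leaves gives a factor $C/D$ per edge. Each of the two integrals is thus $O(D^{-N/2})$.

The Green functions contribute only powers of $\tau$. Hence the averaged integral (17) is $O(\tau^CD^{-n-N})$, and all terms with $N\ge4$ fit within the error in (12).

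For $N=2$, the coefficient is $-\cos u^0(z)\int G(z-z')\sin u^0(z')\,dz'$. Its contribution to $U$ is $g^2$ times (11), truncated at $s=\tau$. For small $s$ and $|x|<s$,

$$G=\tfrac12+O(s),\qquad \Gamma=\tfrac s2+O(s^2).$$

For $s$ bounded away from zero, the variance of the mean phase alone gives $\Gamma\ge cs$. Hence $\Gamma\ge cs$ throughout the support of $G$, and the truncation is negligible. This proves (12).

The same vanishing of odd moments gives

$$\big\langle\sin[\varphi(t)-\varphi(t-s)]\big\rangle=(-1)^{(n-1)/2}\frac{s^n}{n!}\langle V^n\rangle+O(s^{n+1}).$$

Inserting these expansions in (11), we obtain

$$U_2=\frac{(-1)^{(n+1)/2}\langle V^n\rangle}{2\alpha\,n!}\int_0^\infty s^{n+1}e^{-\Theta s/2}\,ds+O(\Theta^{-n-3}),$$

which proves (13). ∎

We now apply this to the force (2), with $p+q$ odd. Every nontrivial integer relation between $p$ and $q$ is a multiple of $q\cdot p-p\cdot q=0$, so $n=p+q$. With $\delta_j=\arctan(j\omega/\alpha)$, the binomial expansion gives

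$$\langle V^{p+q}\rangle=-\frac{1}{2^{p+q-1}}\binom{p+q}{p}\frac{E_1^qE_2^p\,\cos(p\theta+q\delta_p-p\delta_q)}{(\alpha^2+p^2\omega^2)^{q/2}(\alpha^2+q^2\omega^2)^{p/2}} . \tag{20}$$

For $(p,q)=(1,2)$ and $g=1$, Eq. (13) becomes

$$U=\frac{48}{\alpha\Theta^5}\,\frac{E_1^2E_2\sin(\theta-\theta_0)}{(\alpha^2+\omega^2)\sqrt{\alpha^2+4\omega^2}}+O(\Theta^{-6}),\qquad \theta_0=\arctan\frac{\alpha(\alpha^2+3\omega^2)}{2\omega^3}. \tag{21}$$

The phase $\theta_0$ is exactly that of Ref. [1]. In our notation, the point-particle velocity of that paper is $\langle v\rangle_{\rm pp}=\pi^3\langle V^3\rangle/128$. For $Q=1$, Eq. (21) therefore reads

$$\langle v\rangle=-\frac{4096\,L}{\pi^4\alpha\Theta^5}\,\langle v\rangle_{\rm pp}+O(\Theta^{-6}). \tag{22}$$

No smallness of $E_1$ or $E_2$ is assumed here.

**Corollary (selection rule).** *Let $g=1$, let $Q$ be any integer, and let $E$ be given by (2). If $p+q$ is even, then $U=0$ for all $D>0$. If $p+q$ is odd, then $U\ne0$ for Lebesgue-almost every $(\alpha,\omega,L,D,E_1,E_2,\theta)$. Moreover, whenever (20) is nonzero, $U\ne0$ for all sufficiently large $D$.*

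*Proof.* The first statement follows from Theorem 1(c), and the last from (13).

For the second, fix parameters for which (20) is nonzero. The integral (11) is holomorphic for $\operatorname{Re}\Theta>0$ and is nonzero for large real $\Theta$. Its positive zeros are therefore isolated. At any other temperature $U$ is a nonzero analytic function of $g$, because uniform convergence of $F_\tau$ near $g=0$ gives $U=g^2U_2+O(g^3)$.

Since $U$ is measurable by (8), Fubini's theorem shows that its zero set is null in the parameter space enlarged by $g>0$. Rescaling $x$ and $t$ by $\sqrt g$ reduces (1) to $g=1$, with parameters

$$(\alpha/\sqrt g,\ \omega/\sqrt g,\ L\sqrt g,\ D/g,\ E_1/g,\ E_2/g,\ \theta).$$

Hence the zero set at $g=1$ is also null. ∎

## III. WEAK NOISE AND CURRENT REVERSAL

The minus sign in (22) suggests that heating reverses the ratchet. To prove this, we must justify the point-particle sign for the full equation at low temperature. From now on $g=1$ and $Q\ne0$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\mathbb T)$.

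A static solution of the unforced equation satisfies $K''=\sin K$. Since $Q\neq0$, it is a rotating pendulum orbit, with $\frac12K'^2+\cos K=e_0>1$. The condition

$$L=|Q|\int_0^{2\pi}\frac{dK}{\sqrt{2(e_0-\cos K)}}$$

determines $e_0$ uniquely. Thus $K$ is unique up to translation, and we may take it odd.

The operator $\mathcal L=-\partial_x^2+\cos K$ annihilates $K'$, which has no zeros. Hence $\mathcal L\ge0$, and its kernel is spanned by $K'$. Define

$$M=(K',K'),\qquad b=(K'',\mathcal L^{-1}K'')>0 .$$

**Theorem 3.** *Fix $L$, $Q\ne0$ and a real periodic trigonometric polynomial $\mathcal E$ of zero mean. Let $E(t)=\varepsilon\alpha\,\mathcal E(\alpha t)$. For small $\alpha$ and $0<\varepsilon<\varepsilon_0(\alpha)$,*

$$\limsup_{D\to0}\Big|\langle v\rangle-\frac{2b(2\pi Q)^3}{M^4}\langle V^3\rangle\Big|\le C\alpha^2\varepsilon^3+C_\alpha\varepsilon^4, \tag{23}$$

*where $C$ is independent of $\alpha$. If $\langle V^3\rangle\neq0$, and first $\alpha$ and then $\varepsilon$ are chosen small enough, the current has opposite signs at low and high temperature. It vanishes at some intermediate temperature.*

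Here $\langle V^3\rangle/\varepsilon^3$ depends only on $\mathcal E$. For the isolated kink, $M=8$ and $\mathcal L^{-1}K''=-xK'/2$, so $b=2$. With these values the coefficient in (23) is $\pi^3/128$, as in Ref. [1].

*Proof.* We construct an approximate drifting kink, show that it determines the deterministic drift, and then restore the noise.

*Step 1: the approximate kink.* Put $u_a=K(y)+\eta(y,t)$, with $y=x-X(t)$, $v=\dot X$ and $(\eta,K')=0$. For $D=0$, Eq. (1) becomes

$$\eta_{tt}+\alpha\eta_t+\mathcal L\eta-(\dot v+\alpha v)K'=-E+(\dot v+\alpha v)\eta_y+2v\eta_{yt}-v^2(K''+\eta_{yy})-\mathcal N, \tag{24}$$

where $\mathcal N=\sin(K+\eta)-\sin K-\eta\cos K$.

Take $v=\sum_{j=1}^3\varepsilon^jv_j$ and $\eta=\sum_{j=1}^3\varepsilon^j\eta_j$, with time-periodic coefficients. At each order the right side of (24) is already known. Its component along $K'$ determines $v_j$, and its orthogonal component determines $\eta_j$. Both periodic problems are uniquely solvable because $\alpha>0$. The resulting $u_a$ is smooth and has residual $O(\varepsilon^4)$.

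By parity, $\eta_1$ is even, $\eta_2$ is odd and $v_2=0$. The equation for $\eta_2$ is

$$(\partial_t^2+\alpha\partial_t+\mathcal L)\eta_2=-v_1^2K''+(\dot v_1+\alpha v_1)\eta_{1y}+2v_1\eta_{1yt}+\tfrac12\eta_1^2\sin K . \tag{25}$$

To find the mean velocity we use the momentum balance, as in Refs. [1,4]. The momentum of $u_a$ is

$$P=-\int\partial_xu_a\,\partial_tu_a\,dx=v\|K'+\eta_y\|^2-(\eta_y,\eta_t).$$

It is periodic and satisfies $\dot P+\alpha P=2\pi QE+O(\varepsilon^4)$. Thus $P=-2\pi QV+O(\varepsilon^4)$. The terms of first and third order give

$$\varepsilon Mv_1=-2\pi QV,$$

$$Mv_3=2v_1(K'',\eta_2)-v_1\|\eta_{1y}\|^2+(\eta_{1y},\eta_{2t})+(\eta_{2y},\eta_{1t}).$$

All these coefficients are trigonometric polynomials in $\alpha t$, with frequencies in a fixed finite set. As $\alpha\to0$, each time derivative therefore brings a factor $\alpha$, and $\partial_t^2+\alpha\partial_t+\mathcal L$ has inverse $\mathcal L^{-1}+O(\alpha^2)$ on the orthogonal complement of $K'$. We have $v_1=O(1)$ and $\eta_1=O(\alpha)$ in every spatial Sobolev norm. Equation (25) gives $\eta_2=-v_1^2\mathcal L^{-1}K''+O(\alpha^2)$. Consequently

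$$\langle v_1\rangle=\langle v_2\rangle=0,\qquad \langle v_3\rangle=-\frac{2b}M\langle v_1^3\rangle+O(\alpha^2). \tag{26}$$

*Step 2: the deterministic drift.* Fix $\alpha$, on which constants may now depend. We claim that for $D=0$ and small $\varepsilon$,

$$\big|\bar u(t)-\bar u(0)+k\varepsilon^3\langle v_3\rangle t\big|\le C\varepsilon^4t+C, \tag{27}$$

uniformly for initial states in the compact set $\mathcal B$ of Section I.

Suppose first that at some time the state is at a small $\mathcal H$-distance $d$ from that of $u_a(\cdot-a,t)$, for some translation $a$. Consider the following interval, of fixed length $t_1$. Since $L^1\subset H^{-1}$, the difference $z$ of the two fields satisfies there

$$z_{tt}+\alpha z_t+\mathcal Lz=O(\varepsilon\|z\|+\|z\|^2+\varepsilon^4)\quad\text{in }H^{-1},$$

with $\mathcal L$ centered at the initial kink position.

The homogeneous equation sends the initial difference to $(\lambda K',0)$, with $|\lambda|\le Cd$, up to an error $C_0e^{-ct_1}d$. Here $C_0$ is independent of $t_1$. Replace $a$ by $a-\lambda$. By Duhamel's formula, the distance at the end of the interval satisfies

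$$d_{\rm new}\le\big[C_0e^{-ct_1}+C_{t_1}(\varepsilon+d)\big]d+C_{t_1}\varepsilon^4 .$$

Choose $t_1$ large, and then $d$ and $\varepsilon$ small, so that the bracket is at most $1/2$. After $j$ intervals, both the distance and the next change of $a$ are $O(2^{-j}+\varepsilon^4)$. Since $\bar u=-k(X+a)+O(1)$, this proves (27) for such states.

It remains to show that this neighborhood is reached from $\mathcal B$ in a bounded time. For $E=0$ the energy decreases at the rate $\alpha\|u_t\|^2$. Hence $\int_0^\infty\|u_t\|^2dt<\infty$, and the orbit is precompact in $\mathcal H$ modulo $2\pi$. Every limit point generates a solution with $u_t=0$, and so is a translate of $K$.

Each state in $\mathcal B$ therefore enters the neighborhood at some time. By continuity, the same holds at that time for nearby states and small $\varepsilon$. A finite cover of $\mathcal B$ gives a uniform entry time and completes the proof of (27).

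*Step 3: the noise.* In the periodic state, $jTU=\mathbb E[\bar u(jT)-\bar u(0)]$ for every $j$. Remove the noise, and also the term $\sqrt D\,Y_G$ from the initial state (9). By Gronwall's inequality in $\mathcal H$, this changes the expectation by at most $C_j\sqrt D$. The modified initial state lies in $\mathcal B$, so (27) applies. Letting $D\to0$ and then $j\to\infty$, we obtain

$$\limsup_{D\to0}\big|U+k\varepsilon^3\langle v_3\rangle\big|\le C_\alpha\varepsilon^4 .$$

Together with (26) and $\langle v\rangle=-U/k$, this proves (23).

If $\langle V^3\rangle\ne0$, the error in (23) is smaller than the main term once $\alpha$ and then $\varepsilon$ are small. For small $D$, the voltage $U$ then has the sign of $-\langle V^3\rangle$. Also $n=3$, so Theorem 2 gives $U\sim64\langle V^3\rangle/\alpha\Theta^5$ for large $D$. Continuity in $D$ gives an intermediate zero. ∎

For the $1:2$ force of Ref. [1], the theorem applies with $\omega/\alpha$ and $E_2/E_1$ fixed, at any phase with $\sin(\theta-\theta_0)\ne0$.

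The two signs have a simple interpretation. At low temperature the kink velocity saturates with increasing momentum, so the voltage responds sublinearly to $V$. At high temperature the term $\sin u$ acts as a weak drag, which grows sublinearly with $V$. The voltage response is then superlinear, and its cubic term has the other sign.

## IV. CONCLUSIONS

We have shown that the sine-Gordon ratchet on a ring has a unique current at every positive temperature, analytic in the driving force. The general expansions of Ref. [5] therefore apply to it. For biharmonic forces, the parity of $p+q$ decides whether transport occurs, apart from a null set of parameters.

The robustness to weak noise observed in Ref. [1] extends to arbitrarily strong noise. The voltage decays according to the explicit power law (13), whose leading term is independent of the ring length and of the number of trapped kinks. For $1:2$ mixing this law is a negative multiple of the point-particle formula, and in the regime of Theorem 3 the current changes sign on heating.

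Some limitations should be noted. The ring length is fixed, and our estimates are not uniform in $L$. At high temperature $\langle v\rangle$ measures the winding of the whole field, thermal pairs included, rather than the motion of an identifiable kink. We have not located the reversal temperature or proved that it is unique, and we have not decided whether the stochastic resonance conjectured in Ref. [6] occurs.

Since $U$ is the dc voltage of an annular junction, the power law and the reversal could be tested by adding a controlled, spatially uncorrelated noise source to the setup of Ref. [3].
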